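# A short proof of partial regularity for $\mathscr A$-quasiconvex variational problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Raiţă proved partial Hölder continuity and higher integrability for minimizers of strongly $\mathscr A$-quasiconvex integrals of $p$-growth, where $\mathscr A$ has constant rank and $1<p<\infty$. They also treated integrals depending on $\mathscr Bu$. We give a short direct proof of both theorems. It rests on one identity: an $\mathscr A$-free field differs from a suitable mollification of itself by a field with a small potential. The estimates for the minimizer then need only convolution with integrable kernels. The proof also removes the growth condition on second derivatives from the $\mathscr A$-free theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded and open, let $1<p<\infty$, and let $U,V,W$ be finite-dimensional real inner product spaces. All differential operators are linear and homogeneous with constant coefficients, and we identify them with their symbols. An operator has *constant rank* if its symbol has the same rank at all $\xi\neq0$. We treat two settings at once, each with a class $\mathcal T(O)$ of test fields on open sets $O$.

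**(A)** $\mathscr A$ is a constant rank operator from $V$ to $W$, and the spaces $\Lambda_\xi=\ker\mathscr A(\xi)$, $\xi\ne0$, span $V$. We put $\mathcal T(O)=\{\varphi\in C_c^\infty(O,V):\mathscr A\varphi=0\}$. The field $v\in L^p(\Omega,V)$ satisfies $\mathscr Av=0$.

**(B)** $\mathscr B\neq 0$ is a constant rank operator of order $k$ from $U$ to $V$, and $\Lambda_\xi=\operatorname{im}\mathscr B(\xi)$. We put $\mathcal T(O)=\mathscr BC_c^\infty(O,U)$. The field $v\in L^p(\Omega,V)$ has the form $v=\mathscr Bu_0+\varphi_0$, with $u_0\in\mathscr D'(\Omega,U)$ and $\varphi_0$ in the $L^p$-closure of $\mathcal T(\Omega)$.

The integrand $f:\Omega\times V\to\mathbb R$ satisfies the following conditions, with constants $L,\ell>0$.

**(H1)** $|f(x,z)|\le L(1+|z|^p)$.

**(H2)** $f$, $\partial_zf$ and $\partial_z^2f$ are continuous on $\Omega\times V$, and
$$|\partial_zf(x,z)-\partial_zf(y,z)|\le L|x-y|(1+|z|^2)^{\frac{p-1}2}.$$

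**(H3)** For a.e. $x_0\in\Omega$, all $z\in V$ and all $\varphi\in\mathcal T(B_1)$,
$$\int \big(f(x_0,z+\varphi)-f(x_0,z)\big)\,dx\ge\ell\int(1+|z|^2+|\varphi|^2)^{\frac{p-2}2}|\varphi|^2\,dx.$$

We call $v$ a *minimizer* if $\int_\Omega f(x,v)\le\int_\Omega f(x,v+\varphi)$ for all $\varphi\in\mathcal T(\Omega)$. This includes both the generalized and the local minimizers of [LR].

**Theorem.** *Assume (H1)–(H3), and let $v$ be a minimizer in setting (A) or (B).*

1. *There is $\sigma_0>0$, depending only on $n,p,L,\ell$ and the operator, such that $v\in L^{p+\sigma}_{\rm loc}(\Omega,V)$ for all $\sigma\in(0,\sigma_0)$.*
2. *There is an open set $\Omega'\subset\Omega$ with $|\Omega\setminus\Omega'|=0$ such that $v\in C^{0,\alpha}_{\rm loc}(\Omega',V)$ for all $\alpha\in(0,1)$.*
3. *In setting (B), for each open $\omega\Subset\Omega$ there is $\tilde u\in W^{k,p}(\Omega,U)$ with $\mathscr B\tilde u=v$ in $\omega$ and $\tilde u\in C^{k,\alpha}_{\rm loc}(\omega\cap\Omega',U)\cap W^{k,p+\sigma}(\omega,U)$ for all such $\alpha$ and $\sigma$.*

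### Previous results

For gradients, partial regularity is due to Evans [Ev] and Acerbi–Fusco [AF] when $p\ge2$, and to Carozza–Fusco–Mingione [CFM] when $p<2$. Conti and Gmeineder [CG] reduced the case of first order elliptic $\mathscr B$ to that of gradients. Schiffer [Sc] proved higher integrability for operators $\mathscr A$ with a truncation property.

For general constant rank operators, the Theorem consists of the two main theorems of Li and Raiţă [LR]. In setting (A) they also assume
$$|\partial_z^2f(x,z)|\le L(1+|z|^2)^{\frac{p-2}2}.\tag{1}$$
In setting (B) their continuity hypothesis is worded for each variable separately. Their proof uses joint continuity, as in (H2), and the Appendix shows that the statement is false without it.

The proof in [LR] reduces (A) to (B) by a Hodge decomposition and fixes a gauge for the potential using a third operator. It derives a modular Korn inequality from weighted singular integral estimates and extrapolation. It then combines two Caccioppoli inequalities, a modular Sobolev–Poincaré inequality and estimates for linear systems in a blow-up argument.

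Irving, Li and Raiţă [ILR] later treated linear growth. They refine the Korn inequality of [LR] and use harmonic approximation in place of blow-up, keeping the reduction and the gauge. For linear growth they dispense with the analogue of (1), and obtain exponents $\alpha<1/2$ in the $\mathscr A$-free setting.

### What is new

Our contribution is the proof, together with the removal of (1) for all $p>1$ and $\alpha<1$. We work with $v$ itself, using an identity
$$v-\eta_s*v=S(E_s*v).$$
Here $S$ is a differential operator that produces test fields, and $\eta_s,E_s$ are compactly supported kernels at scale $s$. There are three steps.

- The identity gives a Caccioppoli inequality whose lower order term is a *mollification* of $v$ (Proposition 4). This is already a reverse Hölder inequality.
- The mollification oscillates little, by the linearized Euler–Lagrange equation (Proposition 5). Since only a mollification is estimated, an $L^1$ bound on the linearization error suffices.
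- One induction gives the decay of the excess.

The same argument covers both settings and all $p$, and no regularity theorem for the gradient case is assumed. Parts 1 and 2 use no singular integrals, Hodge decomposition, gauge, Korn or Poincaré inequality, blow-up or harmonic approximation.

Several ingredients are borrowed. Lemma 1 is a form of Raiţă's construction of potentials [Ra]; see also [AS]. Lemma 2 is the classical parametrix, and the identity above is analogous to de Rham's homotopy formula for smoothing currents. The comparison in Proposition 4 follows Evans [Ev], with De Giorgi's device of choosing a good shell. Mollified minimizers were used for convex problems in [AG], and $L^1$ bounds on the linearization error are standard in harmonic approximation.

### Notation and standard facts

Let $Q_r(x)=x+(-r,r)^n$, and let $\langle h\rangle_{x,r}$ be the mean of $h$ over $Q_r(x)$. We omit the centre when it is clear. We quote three textbook results, one for each part of the Theorem.

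**(G)** *Gehring's lemma* ([GM]; [Gi, Ch. V, Prop. 1.1]). There is $\varepsilon_0=\varepsilon_0(n,p)>0$ with the following property. Suppose that $0\le h\in L^p(\Omega)$ and $\langle h^p\rangle_{r/2}\le\varepsilon_0\langle h^p\rangle_r+C\langle h\rangle_r^p$ for all cubes $Q_r\Subset\Omega$ with $r\le r_*$. Then $h\in L^{p+\sigma}_{\rm loc}(\Omega)$ for $0<\sigma<\sigma_0(n,p,C)$.

**(C)** *Campanato's criterion* [Ca]. Let $0<\alpha<1$. If $\inf_z\langle|v-z|\rangle_{x,r}\le Cr^\alpha$ for all $x$ in an open set $O$ and all $r\le r_0$, then $v\in C^{0,\alpha}_{\rm loc}(O)$.

**(E)** *Scalar elliptic equations* [Hö, §§7.1, 7.9]. Let $a$ be a scalar operator of order $d$ with $a(\xi)\ne0$ for $\xi\neq0$. Then $a$ has a fundamental solution. If $y\in\mathscr D'(O)$ and $ay\in L^q_{\rm loc}$ with $1<q<\infty$, then $y\in W^{d,q}_{\rm loc}$. If $ay\in C^{0,\alpha}_{\rm loc}$ with $0<\alpha<1$, then $y\in C^{d,\alpha}_{\rm loc}$.

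In setting (B), the coefficients of $\mathscr B$ map into the span of the spaces $\Lambda_\xi$. Hence $v$ and all test fields take values there. Replacing $V$ by this span, we assume from now on that *the spaces $\Lambda_\xi$ span $V$ in both settings*.

## 2. The mollification identity

Let $P(\xi)$ be the orthogonal projection of $V$ onto $\Lambda_\xi$.

**Lemma 1.** *There are a scalar operator $a$ and an operator $S$ from $V$ to $V$, of the same even order $d\ge2$, such that $a(\xi)\neq0$ and $S(\xi)=a(\xi)P(\xi)$ for $\xi\ne0$, and*
$$Sv=av\ \text{ in }\Omega,\qquad S\psi\in\mathcal T(O)\ \text{ for all }\psi\in C_c^\infty(O,V).$$
*In setting (B), moreover, $S\mathscr B=a\mathscr B$, and $S=\mathscr B\mathscr B'$ for an operator $\mathscr B'$ of order $d-k$.*

*Proof.* Let $M(\xi)=\mathscr A(\xi)^T\mathscr A(\xi)$ in setting (A), and $M(\xi)=\mathscr B(\xi)\mathscr B(\xi)^T$ in setting (B). This symmetric matrix has constant rank $\nu$ for $\xi\ne0$. So
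$$\det(t-M(\xi))=t^{\dim V-\nu}q(\xi,t),$$
where $q$ is a polynomial whose roots in $t$, for $\xi\neq0$, are the nonzero eigenvalues of $M(\xi)$.

Put $a(\xi)=q(\xi,0)$. This polynomial is homogeneous of even degree and does not vanish for $\xi\ne0$. Diagonalizing $M$ shows that $q(\xi,M)$ is $a$ times the orthogonal projection onto $\ker M$. Also $a-q(\xi,M)=MY=YM$ for a homogeneous matrix polynomial $Y$.

In setting (A), take $S=q(\xi,M)$. Then $\mathscr AS=0$ and $a-S=Y\mathscr A^T\mathscr A$. In setting (B), take $S=a-q(\xi,M)=\mathscr B(\mathscr B^TY)$. Then $(a-S)\mathscr B=0$. These identities give the claims. If the degree is $0$, multiply $a$, $S$ and $Y$ by $|\xi|^2$. ∎

**Lemma 2.** *Let $\mathcal L=\sum_{|\beta|=d}\mathcal L_\beta\partial^\beta$ have square matrix coefficients, with $\mathcal L(\xi)$ invertible for $\xi\ne0$. There are matrix kernels $E\in W^{d-1,1}(\mathbb R^n)$ and $\eta\in C^\infty(\mathbb R^n)$, compactly supported in $Q_1(0)$, such that*
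$$w=E_s*\mathcal Lw+\eta_s*w,\qquad E_s=s^{d-n}E(\cdot/s),\quad\eta_s=s^{-n}\eta(\cdot/s),$$
*for all distributions $w$ and all $s>0$. If $\mathcal L$ ranges over a compact set of such operators, then $\|E\|_{L^1}$ and $\|\eta\|_{C^1}$ stay bounded.*

*Proof.* Fix an even $\chi\in C_c^\infty(Q_1(0))$ equal to $1$ near $0$. Let $G$ be the real Schwartz kernel with $\hat G(\xi)=(\chi(\xi/2)-\chi(\xi))\mathcal L(i\xi)^{-1}$. The series
$$\Theta(x)=\sum_{j\ge0}2^{j(n-d)}G(2^jx)$$
converges in $W^{d-1,1}(\mathbb R^n)$ and in $C^\infty(\mathbb R^n\setminus\{0\})$. Its Fourier transform telescopes to $(1-\chi(\xi))\mathcal L(i\xi)^{-1}$. Put $E=\chi\Theta$ and
$$\eta=\delta_0I-\sum_\beta(\partial^\beta E)\mathcal L_\beta=\check\chi I+\sum_\beta\partial^\beta\big((1-\chi)\Theta\big)\mathcal L_\beta .$$
The first expression gives the support of $\eta$ and, after scaling, the identity. The second shows that $\eta$ is smooth. The bounds are uniform because the Schwartz seminorms of $G$ depend continuously on $\mathcal L$. ∎

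From now on, $E$ and $\eta$ denote the *scalar* kernels obtained for $\mathcal L=a$. Taking $w=1$ shows that $\int\eta=1$. For $z\in V$, the field $w=v-z$ satisfies $aw=Sw$. Therefore
$$w-\eta_s*w=S(E_s*w)\qquad\text{on }\{x:Q_s(x)\Subset\Omega\}.\tag{2}$$

## 3. The integrand

Let $\Phi(t)=(1+t^2)^{p/2}-1$ for $t\geq 0$, and write $\Phi(\zeta)=\Phi(|\zeta|)$ for $\zeta\in V$. The function $\Phi$ is convex and increasing. Up to constants depending on $p$,
$$\Phi\approx t^2,\ \ \Phi'\approx t\ \text{ on }[0,1],\qquad\Phi\approx t^p,\ \ \Phi'\approx t^{p-1}\ \text{ on }[1,\infty).$$
In particular $\Phi(s+t)\le C\Phi(s)+C\Phi(t)$, which we use freely. Convexity gives, for $\theta>0$,
$$t\,\Phi'(s+t)\le\theta\,\Phi(s+t+t/\theta)\le C\theta\,\Phi(s)+C_\theta\Phi(t).\tag{3}$$
Jensen's inequality gives, for $0<\lambda\le1$,
$$\langle\Phi(w)\rangle_r\le\lambda^2\quad\Longrightarrow\quad\langle|w|\rangle_r\le C\lambda.\tag{4}$$

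Call $\varphi\in L^p$ a *variation* if $\varphi=S\psi$ for some $\psi\in L^1$ with compact support in $\Omega$. Then $\int\varphi=0$. Mollifying $\psi$ shows that $\varphi$ is an $L^p$-limit of fields in $\mathcal T(\Omega)$. By (H1), the minimality inequality therefore holds for all variations. So does (H3), after scaling, and by continuity it holds at every $x_0\in\Omega$.

**Lemma 3.** *For all $(x,z)\in\Omega\times V$:*

(a) *$\partial_z^2f(x,z)\zeta\cdot\zeta>0$ whenever $\xi\neq0$ and $0\neq\zeta\in\Lambda_\xi$;*

(b) *$|\partial_zf(x,z)|\le C(1+|z|)^{p-1}$, where $C$ depends only on $p$, $L$ and the operator.*

*Proof.* Replace $\varphi$ by $t\varphi$ in (H3) and let $t\to0$. This gives $\int\partial_z^2f(x,z)\varphi(y)\cdot\varphi(y)\,dy\ge c_z\int|\varphi|^2$ for smooth variations, with $c_z>0$. Fix $0\ne\chi\in C_c^\infty(\Omega)$ and take
$$\varphi=S\big(j^{-d}\chi(y)\cos(j\xi\cdot y)\,\zeta\big)=\pm a(\xi)\chi(y)\cos(j\xi\cdot y)\,\zeta+O(1/j).$$
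Letting $j\to\infty$ proves (a).

Choose a basis of $V$ consisting of unit vectors $\zeta\in\bigcup_\xi\Lambda_\xi$. By (a), each function $t\mapsto f(x,z+t\zeta)$ is convex. Its derivative at $0$ thus lies between its difference quotients with steps $\pm(1+|z|)$. Now (H1) gives (b). ∎

By (b) we may differentiate the energy under the integral sign. The operator $S$ has even order and symmetric coefficients, so the Euler–Lagrange equation reads
$$S\big(\partial_zf(\cdot,v)\big)=0\quad\text{in }\mathscr D'(\Omega).\tag{5}$$

## 4. A Caccioppoli inequality and higher integrability

**Proposition 4.** *Consider either of the following cases:*

(i) *$K$ is a compact subset of $\Omega\times V$, and $\kappa=r$;*

(ii) *$K=\Omega\times\{0\}$, and $\kappa=1$.*

*For every $\varepsilon>0$ there are $\delta\in(0,\frac14)$, $r_*\in(0,1]$ and $C_1$ such that*
$$\langle\Phi(v-z)\rangle_{r/2}\le\varepsilon\langle\Phi(v-z)\rangle_r+C_1\Phi\Big(\kappa+\sup_{Q_{3r/4}}|\eta_{\delta r}*v-z|\Big)$$
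*whenever $(x_0,z)\in K$, $Q_r=Q_r(x_0)\Subset\Omega$ and $r\le r_*$. In case (ii), the constants depend only on $\varepsilon,n,p,L,\ell$ and the operator.*

*Proof.* Put $w=v-z$ and
$$g(x,\zeta)=f(x,z+\zeta)-f(x,z)-\partial_zf(x_0,z)\cdot\zeta.$$
The constants $c,C$ below do not depend on $x_0,z,r$ or on the parameters $\theta,N,\delta$.

*Step 1: comparison.* For $x\in Q_r$ we have
$$|\partial_\zeta g(x,\zeta)|\le C\Phi'(\kappa+|\zeta|).\tag{6}$$
If $\kappa+|\zeta|\ge1$, this follows from Lemma 3(b). Otherwise we are in case (i), and (H2) bounds the left side by $C(r+|\zeta|)$.

The Lipschitz condition in (H2) also gives
$$|g(x,\zeta)-g(x_0,\zeta)|\le Cr(1+|\zeta|)^{p-1}|\zeta|\le Cr\big(\Phi(\zeta)^{1/2}+\Phi(\zeta)\big).$$
Let $\varphi$ be a variation supported in $Q_r$. By (H3), the identity $\int\varphi=0$ and Cauchy's inequality,
$$c\langle\Phi(\varphi)\rangle_r\le\langle g(x_0,\varphi)\rangle_r\le\langle g(x,\varphi)\rangle_r+\big(\tfrac c4+Cr\big)\langle\Phi(\varphi)\rangle_r+Cr^2.$$
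Fix $r_*$ so that $Cr_*\le c/4$. Minimality says that $\langle g(x,w)\rangle_r\le\langle g(x,w-\varphi)\rangle_r$. Since $r^2\le C\Phi(\kappa)$, we obtain
$$\langle\Phi(\varphi)\rangle_r\le C\big\langle g(x,\varphi)+g(x,w-\varphi)-g(x,w)\big\rangle_r+C\Phi(\kappa).\tag{7}$$

*Step 2: the variation.* Divide $Q_{3r/4}\setminus Q_{r/2}$ into $N$ concentric shells of equal width. One of them, $\Sigma$, satisfies
$$\int_\Sigma\Phi(w)\le \frac1N\int_{Q_r}\Phi(w).$$
Choose $\rho\in C_c^\infty(Q_{3r/4},[0,1])$ equal to $1$ on the cube enclosed by $\Sigma$ and to $0$ beyond $\Sigma$, with $|D^j\rho|\le C(N/r)^j$ for $j\le d$. Put
$$\varphi=S\big(\rho\,(E_{\delta r}*w)\big).$$
By (2) and the Leibniz rule, on $Q_{3r/4}$ we have
$$|\varphi-\rho w|\le|\eta_{\delta r}*w|+T*|w|,\qquad T=C\sum_{j=1}^d(N/r)^j\,|D^{d-j}E_{\delta r}|.$$
Here $\|T\|_{L^1}\le C\sum_{j=1}^d(N\delta)^j$. In particular $\varphi\in L^p$, so $\varphi$ is a variation.

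Fix $\delta=\delta(N)<\frac14$ so small that $\|T\|_{L^1}\le1/N$. Jensen's inequality and $\Phi(0)=0$ give $\Phi(T*|w|)\le T*\Phi(w)$. Hence
$$\int_{Q_{3r/4}}\Phi(T*|w|)\le\frac1N\int_{Q_r}\Phi(w).$$
The function $m=\kappa+|\varphi-\rho w|+|w|\mathbf 1_\Sigma$ therefore satisfies
$$\langle\Phi(m)\rangle_r\le\frac CN\langle\Phi(w)\rangle_r+C\Phi\Big(\kappa+\sup_{Q_{3r/4}}|\eta_{\delta r}*w|\Big).\tag{8}$$

*Step 3: conclusion.* Outside $\Sigma$ we have $\rho\in\{0,1\}$. So at each point of $Q_r$, one of the two vectors $\varphi$ and $w-\varphi$, call it $b$, satisfies $\kappa+|b|\le m$. By (6) and (3), the integrand on the right of (7) is
$$g(x,b)+g(x,w-b)-g(x,w)\le Cm\,\Phi'(|w|+m)\le C\theta\,\Phi(w)+C_\theta\Phi(m).$$
On $Q_{r/2}$ we have $|w|\le|\varphi|+m$. Thus (7) gives
$$\langle\Phi(w)\rangle_{r/2}\le C\theta\langle\Phi(w)\rangle_r+C_\theta\langle\Phi(m)\rangle_r.$$
Insert (8), and choose first $\theta$ small and then $N$ large. ∎

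**Proof of part 1.** Let $h=(1+|v|^2)^{1/2}\geq 1$, so that $h^p=1+\Phi(v)$. Apply case (ii) with $\varepsilon=\varepsilon_0$. Since $|\eta_{\delta r}*v|\le C\delta^{-n}\langle h\rangle_r$ on $Q_{3r/4}$, we get
$$\langle h^p\rangle_{r/2}\le\varepsilon_0\langle h^p\rangle_r+C\langle h\rangle_r^p.$$
Now (G) applies. ∎

## 5. The oscillation of the mollified minimizer

**Proposition 5.** *Let $K\subset\Omega\times V$ be compact. There is $C_2$ such that, for all $\delta,\tau\in(0,\frac14)$, the following holds for every sufficiently small $\lambda_0\in(0,1]$. If $(x_0,z)\in K$, $Q_R=Q_R(x_0)\Subset\Omega$ and*
$$\langle\Phi(v-z)\rangle_R\le\lambda^2,\qquad\lambda\le\lambda_0,\qquad R\le\lambda_0\lambda,$$
*then, with $r=\tau R$,*
$$\sup_{Q_r}\big|\eta_{\delta r}*v-(\eta_r*v)(x_0)\big|\le C_2\tau\lambda.$$

*Proof.* The constants $C$ below are uniform on $K$ and independent of $\delta$ and $\tau$. Put $w=v-z$, $H=\partial_z^2f(x_0,z)$ and
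$$\mathcal L=SH+aI-S,\qquad F=Hw-\partial_zf(x,v)+\partial_zf(x_0,z).$$
By (5) and $aw=Sw$, we have $\mathcal Lw=SF$.

The symbol $\mathcal L(\xi)=a(\xi)\big(P(\xi)H+I-P(\xi)\big)$ is invertible for $\xi\ne0$. Indeed, a vector $\zeta$ in its kernel satisfies $(I-P(\xi))\zeta=0$ and $P(\xi)H\zeta=0$. Then $\zeta\in\Lambda_\xi$ and $H\zeta\cdot\zeta=0$, so $\zeta=0$ by Lemma 3(a). As $(x_0,z)$ ranges over $K$, the operator $\mathcal L$ ranges over a compact set.

Let $\tilde E,\tilde\eta$ be the kernels of Lemma 2 for $\mathcal L$. On $Q_{R/2}$ we have
$$w=h+\tilde E_{R/2}*SF,\qquad h=\tilde\eta_{R/2}*w,$$
and $|Dh|\le CR^{-1}\langle|w|\rangle_R\le C\lambda/R$ by (4). Convolve this identity with $\eta_s$, where $s\in\{\delta r,r\}$, and let the derivatives in $S$ fall on $\eta_s$. Since $\int\eta=1$ and $2r<R/2$, on $Q_r$ we get
$$\begin{aligned}|\eta_s*w-h(x_0)|&\le Cr\sup_{Q_{R/2}}|Dh|+C\|\tilde E_{R/2}\|_{L^1}\|D^d\eta_s\|_{L^\infty}\|F\|_{L^1(Q_R)}\\&\le C\tau\lambda+C(\delta\tau)^{-n-d}\langle|F|\rangle_R.\end{aligned}\tag{9}$$

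It remains to estimate $F$. For every $\gamma>0$,
$$|\partial_zf(x_0,z+\zeta)-\partial_zf(x_0,z)-H\zeta|\le\gamma|\zeta|+C_\gamma\Phi(\zeta).$$
For $|\zeta|$ below a threshold depending on $\gamma$, this follows from the uniform continuity of $\partial_z^2f$ on compact sets. Above the threshold it follows from Lemma 3(b). By (H2), replacing $\partial_zf(x_0,z+\zeta)$ by $\partial_zf(x,z+\zeta)$ with $x\in Q_R$ costs at most $CR(1+\Phi(\zeta))$. Using (4), we find
$$\langle|F|\rangle_R\le C\gamma\lambda+C_\gamma\lambda^2+CR\le\big(C\gamma+(C_\gamma+C)\lambda_0\big)\lambda.$$
Choose $\gamma$, and then $\lambda_0$, so small that the last term of (9) is at most $\tau\lambda$. The claim follows from (9) for the two values of $s$ and the triangle inequality. ∎

## 6. Partial regularity

**Proof of part 2.** Put
$$z(x,r)=(\eta_r*v)(x),\qquad e(x,r)=\big\langle\Phi(v-z(x,r))\big\rangle_{x,r}.$$
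For every $\zeta\in V$ we have $|z(x,r)-\zeta|\le C\langle|v-\zeta|\rangle_{x,r}$. By Jensen's inequality and (4), there is therefore $C_0$ such that
$$e(x,r)\le C_0\langle\Phi(v-\zeta)\rangle_{x,r}\quad\text{for all }\zeta\in V,\tag{10}$$
$$|z(x,r/2)-z(x,r)|\le C_0\lambda\quad\text{if }e(x,r)\le\lambda^2\text{ and }0<\lambda\le1.\tag{11}$$

Let $\Omega'$ be the set of $\bar x\in\Omega$ such that $\langle\Phi(v-\bar z)\rangle_{\bar x,r}\to0$ as $r\to0$, for some $\bar z\in V$. It has full measure by Lebesgue's differentiation theorem. Fix $\bar x\in\Omega'$ and $\alpha\in(0,1)$. We show that $v$ is of class $C^{0,\alpha}$ on a neighbourhood of $\bar x$. This neighbourhood then lies in $\Omega'$, so $\Omega'$ is open and part 2 follows.

*Choice of constants.* Let $\bar Q\subset\Omega$ be a closed cube centred at $\bar x$, and let $K=\bar Q\times\{|z-\bar z|\le1\}$. Take $\delta,r_*,C_1$ from Proposition 4(i) with $\varepsilon=1/(8C_0)$, and take $C_2$ from Proposition 5. Since $\Phi(t)\le Ct^2$ on $[0,1]$, we can fix an integer $J\geq3$ such that $\tau=2^{-J}$ satisfies
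$$C_0C_1\Phi\big((1+C_2)\tau^{1-\alpha}t\big)\le t^2/8\qquad\text{for }0\le t\le1.\tag{12}$$
Take $\lambda_0$ as in Proposition 5, so small that the numbers $\lambda_j=2^{-\alpha j}\lambda_0$ satisfy $C_0\sum_{j\ge0}\lambda_j\le\frac12$.

Write $r_j=2^{-j}r_0$, $z_j=z(x,r_j)$ and $e_j=e(x,r_j)$. As $r\to0$, we have $z(\bar x,r)\to\bar z$ and $e(\bar x,r)\to0$. So we can choose $r_0\le\min\{r_*,\lambda_0^2\}$, with $Q_{2r_0}(\bar x)\subset\bar Q$, such that
$$|z_0-\bar z|<\tfrac12,\qquad e_j<\lambda_j^2\quad(0\le j\le J)$$
at $x=\bar x$. By continuity in $x$, these finitely many inequalities hold on an open neighbourhood $O\subset Q_{r_0}(\bar x)$ of $\bar x$.

*Induction.* Fix $x\in O$. We claim that $e_j\le\lambda_j^2$ for all $j$. Suppose this holds for all indices up to some $j\ge J$. By (11), $|z_i-z_0|\le\frac12$, and hence $(x,z_i)\in K$, for all $i\le j$.

Apply Proposition 5 at $x$ with
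$$z=z_{j-J},\qquad R=r_{j-J},\qquad\lambda=\lambda_{j-J}=\tau^{-\alpha}\lambda_j.$$
The condition $R\le\lambda_0\lambda$ holds because $r_0\le\lambda_0^2$. Since $r_j=\tau R\le\tau\lambda$, we obtain
$$r_j+\sup_{Q_{r_j}(x)}|\eta_{\delta r_j}*v-z_j|\le(1+C_2)\tau^{1-\alpha}\lambda_j.$$
Now (10), Proposition 4(i) and (12) give
$$e_{j+1}\le C_0\langle\Phi(v-z_j)\rangle_{x,r_j/2}\le\tfrac18e_j+\tfrac18\lambda_j^2\le\tfrac14\lambda_j^2\le\lambda_{j+1}^2.$$
This proves the claim.

By (4), $\langle|v-z_j|\rangle_{x,r_j}\le C(r_j/r_0)^\alpha$ for all $x\in O$ and all $j$. Every $r\le r_0$ lies in some interval $(r_j/2,r_j]$, so (C) gives $v\in C^{0,\alpha}_{\rm loc}(O)$. ∎

**Proof of part 3.** Choose $\rho\in C_c^\infty(\Omega)$ equal to $1$ on an open set $O\supset\bar\omega$. Let $\bar v=\mathscr B(\rho u_0)+\varphi_0$, extended by zero. This is a compactly supported distribution on $\mathbb R^n$, equal to $v$ in $O$. It satisfies $S\bar v=a\bar v$ on $\mathbb R^n$, because $S\mathscr B=a\mathscr B$ and $\varphi_0$ is an $L^p$-limit of test fields.

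Let $\Gamma$ be a fundamental solution of $a$, and put $y=\Gamma*\bar v$ and $u=\mathscr B'y$. Then
$$ay=\bar v,\qquad\mathscr Bu=\Gamma*S\bar v=\Gamma*a\bar v=\bar v.$$
By parts 1 and 2 and by (E), $y\in W^{d,p+\sigma}_{\rm loc}(O)\cap C^{d,\alpha}_{\rm loc}(O\cap\Omega')$. Since $\mathscr B'$ has order $d-k$, it follows that $u\in W^{k,p+\sigma}_{\rm loc}(O)\cap C^{k,\alpha}_{\rm loc}(O\cap\Omega')$. Take $\tilde u=\chi u$, where $\chi\in C_c^\infty(O)$ equals $1$ on $\omega$. ∎

This completes the proof of the Theorem.

## Appendix. Separate continuity is not enough

This appendix is not used above. In setting (B), [LR] asks that $\partial_z^2f$ be continuous in $z$ for each $x$, and in $x$ for each $z$. Step 3 of the proof of [LR, Prop. 7.1] uses joint continuity, and [ILR] assumes it explicitly. We show that this reading is necessary, already for $\mathscr B=D$, $p=2$ and $n=3$.

Šverák and Yan [SY] constructed a smooth uniformly convex $F$ on $\mathbb R^{5\times3}$, with bounded second derivatives, and a nonlinear $1$-homogeneous map $u:\mathbb R^3\to\mathbb R^5$, smooth away from $0$, such that $\operatorname{div}DF(Du)=0$. The gradient $Du$ is bounded and is discontinuous at $0$.

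Replace $F$ by a regularized maximum of $F$ and $\mu|z|^2-\mu'$, with $\mu$ and then $\mu'$ large. This keeps uniform convexity and does not change $F$ near the range of $Du$. After normalization, $F(z)=|z|^2+G(z)$ with $G\in C_c^\infty$. Translating $G$ and adding the corresponding linear map to $u$, we may assume $0\notin\operatorname{spt}G$.

Let $\chi\in C_c^\infty(B_1,[0,1])$ equal $1$ near $0$, and put $\bar u=\chi u$. The divergence of $2D\bar u+\chi DG(D\bar u)$ is smooth, is compactly supported in $B_1$, and has integral zero. It therefore equals $\operatorname{div}b$ for some $b\in C_c^\infty(B_1,\mathbb R^{5\times3})$.

Let $Z\subset\Omega$ be a compact nowhere dense set of positive measure. Choose disjoint balls $B_{t_j}(x_j)\subset\Omega\setminus Z$, with $t_j\to0$, whose centres accumulate at every point of $Z$. With $y_j=(x-x_j)/t_j$, define
$$f(x,z)=|z|^2+\sum_j\Big(t_j^2\chi(y_j)G(z/t_j)-t_j\,b(y_j)\cdot z\Big),\qquad w(x)=\sum_jt_j^2\,\bar u(y_j).$$
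Then $f$ is continuous, has quadratic growth and is uniformly convex in $z$. Also $\partial_zf$ is Lipschitz in $x$, uniformly in $z$. The Hessian
$$\partial_z^2f(x,z)=2I+\sum_j\chi(y_j)D^2G(z/t_j)$$
is separately continuous, because only finitely many terms are nonzero when $x$ is fixed or when $z$ is fixed.

By the choice of $b$, we have $\operatorname{div}\partial_zf(x,Dw)=0$, so $Dw$ is a minimizer by convexity. But $Dw$ is discontinuous at every $x_j$. Any open set on which $Dw$ is continuous therefore misses $Z$, and cannot have full measure.

## References

[AF] E. Acerbi, N. Fusco, *A regularity theorem for minimizers of quasiconvex integrals*, Arch. Ration. Mech. Anal. 99 (1987), 261–281.

[AG] G. Anzellotti, M. Giaquinta, *Convex functionals and partial regularity*, Arch. Ration. Mech. Anal. 102 (1988), 243–272.

[AS] A. Arroyo-Rabasa, J. Simental, *An elementary approach to the homological properties of constant-rank operators*, arXiv:2107.05098.

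[Ca] S. Campanato, *Proprietà di hölderianità di alcune classi di funzioni*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175–188.

[CFM] M. Carozza, N. Fusco, G. Mingione, *Partial regularity of minimizers of quasiconvex integrals with subquadratic growth*, Ann. Mat. Pura Appl. 175 (1998), 141–164.

[CG] S. Conti, F. Gmeineder, *$\mathscr A$-quasiconvexity and partial regularity*, arXiv:2009.13820.

[Ev] L. C. Evans, *Quasiconvexity and partial regularity in the calculus of variations*, Arch. Ration. Mech. Anal. 95 (1986), 227–252.

[Gi] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.

[GM] M. Giaquinta, G. Modica, *Regularity results for some classes of higher order non linear elliptic systems*, J. Reine Angew. Math. 311/312 (1979), 145–169.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

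[ILR] C. Irving, Z. Li, B. Raiţă, *Partial regularity for $\mathscr A$-quasiconvex variational problems of linear growth*, arXiv:2604.07538.

[LR] Z. Li, B. Raiţă, *Partial regularity and higher integrability for $\mathscr A$-quasiconvex variational problems*, arXiv:2412.10363.

[Ra] B. Raiţă, *Potentials for $\mathcal A$-quasiconvexity*, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1803.01040.

[Sc] S. Schiffer, *$\mathscr A$-free truncation and higher integrability of minimisers*, arXiv:2409.08713.

[SY] V. Šverák, X. Yan, *A singular minimizer of a smooth strongly convex functional in three dimensions*, Calc. Var. Partial Differential Equations 10 (2000), 213–221.
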